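\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{que}{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\arcosh}{arcosh}

\title{Loop Synthesis for Polynomial Invariants:\\ Undecidability and the Number of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

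\begin{document}
\maketitle

\begin{abstract}
Loop synthesis asks for a loop whose reachable states obey a prescribed polynomial equation. Existing procedures either restrict the equation or fix the number of loop variables and the degree of the updates in advance. We study the problem without these restrictions.

We prove that it is undecidable whether an irreducible polynomial in 15 variables is the strongest invariant of a linear loop with auxiliary variables. The same is true for loops with polynomial updates, with or without auxiliary variables. These results hold over every field between $\QQ$ and $\CC$. In geometric terms, no algorithm decides whether an affine variety is dominated by a torus, or whether it has an endomorphism with a Zariski dense orbit.

We also show that the number of variables a linear loop needs has no computable bound in terms of the invariant. This holds for strongest invariants, for rational loops in which all variables of the invariant take infinitely many values, and for non-trivial integer loops satisfying a single quartic equation. In these three settings it answers a question of Humenberger et al.\ and of Hitarth et al.
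\end{abstract}

\section{Introduction}\label{sec:intro}

A single-path loop starts in a fixed state and applies one update map over and over. When the update is linear, each variable traces out a linear recurrence sequence, and all polynomial relations between the variables can be computed~\cite{HOPW,AKSV}. Linear loops are also more expressive than they first appear, because extra variables can store non-linear quantities. For instance, the update $(x,y)\leftarrow(x+y^2,y+1)$ becomes linear once we add variables for $1$ and $y^2$.

\paragraph{Loop Invariants.}
The polynomials that vanish on all reachable states of a loop cut out the Zariski closure of its orbit. This variety is the \emph{strongest} polynomial invariant of the loop. It records everything that polynomial equations can say about the reachable states.

\paragraph{Loop Synthesis.}
In synthesis the invariant is given and the loop is sought. \emph{Weak} synthesis asks for a loop with an infinite orbit inside a given variety. \emph{Strong} synthesis asks for a loop whose strongest invariant is exactly that variety~\cite{AKSV}.

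Hitarth, Kenison, Kov\'acs and Varonka solved weak synthesis for one quadratic equation in $d$ variables, and showed that $d+1$ loop variables always suffice~\cite{HKKV}. For arbitrary equations, the available methods search within a template. The method of Humenberger et al.\ is complete over the algebraic numbers once the number of loop variables is fixed~\cite{HABK}. Strong synthesis of linear loops over the algebraic numbers is decidable when no extra variables are allowed~\cite{AKSVW}. Polynomial loops can be searched for once the monomials of the update are fixed~\cite{BMP,GHMM}.

One would like to compute a sufficiently large template from the invariant. The question whether the number of loop variables can be bounded in this way is raised in~\cite{HABK}, in~\cite{KKV}, and in~\cite[Section~6.2]{HKKV}.

\paragraph{Our Contributions.}
We prove the following.
\begin{enumerate}
\item \emph{Strong synthesis is undecidable.} From an integer polynomial $U$ in $r$ unknowns we write down an irreducible polynomial $P_U$ in $r+4$ variables. If $U$ has an integer zero, then $P_U$ is the strongest invariant of a rational linear loop with auxiliary variables, and also of a rational polynomial loop without them. If $U$ has no integer zero, then $P_U$ is not the strongest invariant of any polynomial loop over $\CC$, whatever its degree and number of variables (Theorem~\ref{thm:main}). Undecidability follows for all the intermediate classes of loops at once (Corollary~\ref{cor:undec}).

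\item \emph{Two basic properties of affine varieties are undecidable:} being dominated by a torus, and having an endomorphism with a Zariski dense orbit (Corollary~\ref{cor:geom}).

\item \emph{There is no computable bound on the number of variables of a linear loop}, even for invariants of fixed degree in a fixed number of variables (Theorem~\ref{thm:bound}). We prove this for strong synthesis, for weak synthesis in which every variable of the invariant must take infinitely many values, and for weak synthesis over $\ZZ$.
\end{enumerate}
One version of the last question is not settled here, namely weak synthesis over a field when only an infinite orbit is required. We return to it in Section~\ref{sec:discussion}.

\paragraph{Paper Outline.}
Section~\ref{sec:prelims} fixes terminology, and Section~\ref{sec:encoding} constructs $P_U$. Section~\ref{sec:linear} treats linear loops by an elementary argument. Section~\ref{sec:poly} treats polynomial loops, which have no closed forms and require a geometric argument. Section~\ref{sec:bound} concerns the number of variables. Related work and open problems are in Section~\ref{sec:conclusion}.

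\section{Preliminaries}\label{sec:prelims}

\subsection{Tori and Laurent Polynomials}

Varieties are complex, and ``dense'' and ``closed'' refer to the Zariski topology. We write $V(P)$ for the complex zero set of $P$. A morphism is \emph{dominant} if its image is dense.

A \emph{torus} is a variety $T=(\CC^*)^\ell$. Its regular functions are the Laurent polynomials in $\ell$ variables. They form a unique factorisation domain whose units are the \emph{terms}, that is, the non-zero constant multiples of Laurent monomials. Terms are algebraically independent exactly when their exponent vectors are linearly independent.

Let $s$ be a non-constant term and $c\in\CC^*$. Each irreducible component $Z$ of $\{s=c\}$ is a translate of a subtorus of dimension $\ell-1$, and we regard $Z$ as a torus. Terms on $T$ restrict to terms on $Z$. A term that is algebraically independent of $s$ is non-constant on $Z$.

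\begin{lemma}\label{lem:terms}
Let $t$ and $u$ be terms on a torus $T$, with $t$ non-constant. If $u=1$ at every point where $t=1$, then $u=t^k$ for some $k\in\ZZ$.
\end{lemma}
\begin{proof}
After a translation we may assume that $t$, and hence $u$, equals $1$ at the identity. Both are then homomorphisms $T\to\CC^*$, and $\ker t\subseteq\ker u$. So $u$ factors through $T/\ker t\cong\CC^*$, whose algebraic homomorphisms to $\CC^*$ are the power maps.
\end{proof}

\subsection{Loops and Loop Synthesis}

\begin{definition}[Loop]
A \emph{polynomial loop} with $N$ variables over a ring $R\subseteq\CC$ is a program
\[
\bm x\leftarrow\bm x_0;\quad \textbf{while}\ \star\ \textbf{do}\ \ \bm x\leftarrow F(\bm x),
\]
where $\bm x_0\in R^N$ and $F$ is an $N$-tuple of polynomials over $R$. The loop is \emph{linear} if $F(\bm x)=M\bm x$ for a matrix $M$. We write $x_i(n)$ for the value of $x_i$ after $n$ iterations.
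\end{definition}

\begin{definition}[Invariants]
Let $P\in\QQ[x_1,\dots,x_d]$ with $d\le N$. We call $x_1,\dots,x_d$ the \emph{visible} variables and the others \emph{auxiliary}. The \emph{visible orbit} is
\[
\mathcal O=\{(x_1(n),\dots,x_d(n)):n\ge0\}.
\]
The loop \emph{satisfies} $P$ if $\mathcal O\subseteq V(P)$, and it is \emph{non-trivial} if $\mathcal O$ is infinite. We say that $P$ is its \emph{strongest invariant} if the closure of $\mathcal O$ equals $V(P)$.
\end{definition}

\begin{problem}[Weak and Strong Synthesis]
Fix a class of loops. Given $P$, \emph{weak synthesis} asks whether a non-trivial loop in the class satisfies $P$. \emph{Strong synthesis} asks whether $P$ is the strongest invariant of a loop in the class.
\end{problem}

\begin{remark}
Non-triviality has to be measured on the visible variables. Otherwise one auxiliary variable that doubles at each step would turn any solution of $P=0$ into a non-trivial loop.
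\end{remark}

We use the usual closed forms of linear loops in the following shape. Let $\Gamma\subseteq\CC^*$ be a finitely generated torsion-free group. The sequences $n\mapsto n^i\gamma^n$, for $i\ge0$ and $\gamma\in\Gamma$, are linearly independent. They therefore span a ring $\EE\cong\CC[n][\Gamma]$, which is a Laurent polynomial ring over $\CC[n]$. In particular, $\EE$ is a domain and its units are the sequences $\kappa\gamma^n$ with $\kappa\ne0$.

\begin{lemma}\label{lem:closed}
For a linear loop over $\CC$ with $N$ variables, there are such a group $\Gamma$ and an integer $\nu\ge1$ with the following property. For every $0\le\rho<\nu$ and every $i$, the sequence $n\mapsto x_i(N+\rho+\nu n)$ has the form $\sum_\gamma c_\gamma(n)\gamma^n\in\EE$, where the $c_\gamma$ are polynomials and at most $N$ of them are non-zero.
\end{lemma}
\begin{proof}
Let $G$ be the group generated by the non-zero eigenvalues of $M$. Let $\nu$ be the order of its torsion subgroup, and let $\Gamma$ be the group of $\nu$th powers in $G$. The claim follows from the Jordan form of $M^\nu$, since $M^N$ annihilates the generalised eigenspace of $0$.
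\end{proof}

We call these $\nu$ sequences of states the \emph{strands} of the loop. Together they contain all but finitely many reachable states.

\subsection{Diophantine Equations}

\begin{theorem}[Davis--Putnam--Robinson--Matiyasevich~\cite{Mat}; Sun~\cite{Sun}]\label{thm:h10}
There is an integer polynomial $U(m,y_1,\dots,y_r)$ such that the set of $m\in\NN$ for which $U(m,\cdot)$ has a zero in $\ZZ^r$ is not computable. Moreover, no algorithm decides whether a given integer polynomial in $11$ unknowns has an integer zero.
\end{theorem}

\section{Encoding Diophantine Equations}\label{sec:encoding}

Throughout, $U\in\ZZ[y_1,\dots,y_r]$. The encoding has two layers. The first turns integer zeros of $U$ into curves on a hypersurface. The second builds a larger hypersurface in which a dense orbit forces the existence of such a curve.

\subsection{Solutions in Laurent Polynomials}

Define
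\begin{align*}
H_U&=\Bigl(1+(t-1)\bigl(U(\bm y)-1-\textstyle\sum_i y_i\bigr)+(t-1)^2z\Bigr)\cdot\prod_{i=1}^r\bigl(1+(t-1)y_i\bigr),\\
R_U&=t\,H_U-1 .
\end{align*}
Expanding in powers of $t-1$ gives
\begin{equation}\label{eq:expand}
R_U=(t-1)\bigl(U(\bm y)+(t-1)S\bigr)\qquad\text{for some }S\in\ZZ[t,\bm y,z].
\end{equation}
For $k\in\ZZ$ put $[k]_t=(t^k-1)/(t-1)$. This Laurent polynomial has exactly $|k|$ terms, and its value at $t=1$ is $k$. The idea of recovering an integer by evaluation at $t=1$ is due to Denef~\cite{Denef}, and Pappas used it for Laurent polynomials~\cite{Pappas}.

\begin{lemma}\label{lem:curves}\leavevmode
\begin{enumerate}
\item If $U(\bm k)=0$ with $\bm k\in\ZZ^r$, then $R_U(t,[k_1]_t,\dots,[k_r]_t,\zeta)=0$ for some $\zeta\in\ZZ[t^{\pm1}]$.
\item Let $t,y_1,\dots,y_r,z$ be Laurent polynomials on a torus that satisfy $R_U=0$, with $t$ non-constant. Then $U$ has a zero $\bm k\in\ZZ^r$ such that $y_i=[k_i]_t$ for all $i$. In particular, $y_i$ has $|k_i|$ terms.
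\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $y_i=[k_i]_t$ and $k=\sum_ik_i$. The product over $i$ in $H_U$ equals $t^k$, so we need
\begin{equation}\label{eq:zeta}
(t-1)^2\zeta=t^{-1-k}-1-(t-1)\bigl(U(\bm y)-1-\textstyle\sum_iy_i\bigr).
\end{equation}
The right-hand side vanishes at $t=1$, and its derivative there is $-U(\bm k)=0$. It is therefore divisible by $(t-1)^2$.

(2) Since $tH_U=1$, both $t$ and $u_i=1+(t-1)y_i$ are terms. By Lemma~\ref{lem:terms}, $u_i=t^{k_i}$ for some integer $k_i$, and so $y_i=[k_i]_t$. Cancel $t-1$ in~\eqref{eq:expand} and evaluate at a point where $t=1$. This gives $U(\bm k)=0$.
\end{proof}

\subsection{The Invariant}

Our invariant, in the $r+4$ variables $t,s,\bm y,z,w$, is
\begin{equation}\label{eq:P}
P_U=t\,s\,\bigl((s-1)(s-2)\,w+(3-s)H_U\bigr)-2 .
\end{equation}
Neither $t$ nor $s$ vanishes on $V(P_U)$. Where $s\notin\{1,2\}$, the equation only determines $w$, and leaves $\bm y$ and $z$ free. At the two remaining values,
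\begin{equation}\label{eq:special}
P_U|_{s=1}=P_U|_{s=2}=2R_U .
\end{equation}
Thus $U$ affects the geometry of $V(P_U)$ only over two curves in the $(t,s)$-plane. One curve would be enough for linear loops. The second is used for polynomial loops, in Lemma~\ref{lem:twovalues}.

The polynomial $P_U$ has degree one in $w$, with leading coefficient $ts(s-1)(s-2)$. None of these four factors divides $P_U$. Hence $P_U$ is irreducible over $\CC$. Also, $V(P_U)$ has dimension $r+3$, and it dominates the $(t,s)$-plane.

From now on we also write $y_{r+1}$ for $z$.

\begin{lemma}\label{lem:param}
Suppose that $U(\bm k)=0$ with $\bm k\in\ZZ^r$. Put $\eta_i=[k_i]_t$ for $i\le r$, and $\eta_{r+1}=\zeta$. There is a dominant morphism
\[
\Phi\colon(\CC^*)^2\times\CC^{r+1}\to V(P_U),\qquad (t,s,\bm a)\mapsto(t,s,y_1,\dots,y_{r+1},w),
\]
whose coordinates lie in $\ZZ[t^{\pm1},s^{\pm1},\bm a]$ and satisfy $y_i=\eta_i(t)+(s-1)(s-2)a_i$.
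\end{lemma}
\begin{proof}
Substitute these $y_i$ into $2/(ts)-(3-s)H_U$. By Lemma~\ref{lem:curves}(1), the result vanishes for $s=1$ and for $s=2$. Let $w$ be its quotient by $(s-1)(s-2)$. Then $P_U=0$. The image of $\Phi$ contains every point of $V(P_U)$ with $s\notin\{1,2\}$, so it is dense.
\end{proof}

\section{Strongest Invariants: Linear Loops}\label{sec:linear}

For linear loops, the reduction also relates the number of variables to the size of a zero of $U$.

\begin{theorem}[Linear Loops for $P_U$]\label{thm:linear}\leavevmode
\begin{enumerate}
\item If $U$ has an integer zero, then $P_U$ is the strongest invariant of a linear loop over $\QQ$.
\item If $P_U$ is the strongest invariant of a linear loop over $\CC$ with $N$ variables, then $U$ has an integer zero $\bm k$ with $\max_i|k_i|\le N$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\pi_1,\dots,\pi_{r+3}$ be distinct primes. Distinct monomials give distinct geometric sequences along the points $(\pi_1^n,\dots,\pi_{r+3}^n)$. So these points are dense, and by Lemma~\ref{lem:param} their images under $\Phi$ are dense in $V(P_U)$.

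Introduce one auxiliary variable for each Laurent monomial that occurs in $\Phi$. In each iteration, such a variable is multiplied by a rational constant. The new value of each visible variable is a fixed linear combination of the auxiliary ones. This defines the required linear loop.

(2) The visible orbit is dense in $V(P_U)$. So on some strand the sequences $t$ and $s$ are algebraically independent. By~\eqref{eq:P} they are units of $\EE$.

Apply the ring homomorphism $\EE\to\CC[\Gamma]$ that replaces each coefficient $c_\gamma(n)$ by $c_\gamma(0)$. It turns the visible variables into Laurent polynomials on a torus, each with at most $N$ terms. They satisfy $P_U=0$, and $t,s$ are still algebraically independent terms.

Now restrict to a component of $\{s=1\}$. This does not increase the number of terms, and $t$ remains non-constant. By~\eqref{eq:special} the restricted functions satisfy $R_U=0$. Lemma~\ref{lem:curves}(2) gives the required zero.
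\end{proof}

\section{Strongest Invariants: Polynomial Loops}\label{sec:poly}

Polynomial loops can reach far more varieties than those parametrised by tori, and their variables have no closed form. We show that, nevertheless, they gain nothing on the invariants $P_U$. We first construct a loop from a zero of $U$, and then prove the converse in three steps.

\subsection{Loops without Auxiliary Variables}

\begin{proposition}\label{prop:noaux}
If $U$ has an integer zero, then $P_U$ is the strongest invariant of a polynomial loop over $\QQ$ without auxiliary variables.
\end{proposition}
\begin{proof}
By~\eqref{eq:P}, the functions $1/t$ and $1/s$ agree on $V(P_U)$ with polynomials over $\QQ$. So there is a polynomial map $F$ over $\QQ$ that agrees on $V(P_U)$ with
\[
(t,s,y_1,\dots,y_{r+1},w)\mapsto\Phi\bigl(2t,\,3s,\,y_1^2,\,y_2^3,\dots,\,y_{r+1}^{r+2}\bigr).
\]
Choose an integer $c\ge2$ with $|\eta_i(2^{n})|\le c^{n}$ for all $i$ and all $n\ge1$. Start the loop at the rational point of $V(P_U)$ with $t=2$, $s=3$, and all $y_i=c^2$. The orbit stays in $V(P_U)$. We have $t(n)=2^{n+1}$, $s(n)=3^{n+1}$, and
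\[
y_i(n+1)=\eta_i(2^{n+2})+(3^{n+2}-1)(3^{n+2}-2)\,y_i(n)^{i+1}.
\]
By induction, $y_i(n)\ge c^{n+2}$ and
\[
y_i(n)^{i+1}\le y_i(n+1)\le(9^{n+2}+1)\,y_i(n)^{i+1}.
\]
Hence $(i+1)^{-n}\log y_i(n)$ converges to a positive limit.

It follows that the ratio of any two distinct monomials in $t,s,y_1,\dots,y_{r+1}$ tends to $0$ or $\infty$ along the orbit. A non-zero polynomial in these variables therefore has a dominant term, and does not vanish on the whole orbit. So the orbit closure has dimension $r+3$ and equals $V(P_U)$.
\end{proof}

\subsection{The Torus of Units}\label{sec:units}

The converse rests on the following proposition, whose proof occupies Sections~\ref{sec:units}--\ref{sec:slice}.

\begin{proposition}\label{prop:key}
Let $Y$ be an irreducible affine variety, and let $f\colon Y\to Y$ be a morphism with a dense orbit. Suppose that regular functions $t,s,\bm y,z,w$ on $Y$ satisfy $P_U=0$, and that $t$ and $s$ are algebraically independent. Then $U$ has an integer zero.
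\end{proposition}

The idea is as follows. The functions $1+(t-1)y_i$ become units on the hypersurfaces $\{s=1\}$ and $\{s=2\}$ of $Y$, and we would like them to be powers of $t$ there. For these particular hypersurfaces that may fail. But composing with iterates of $f$ gives infinitely many solutions of $P_U=0$ on the same $Y$. We show that one of the resulting hypersurfaces is in sufficiently general position.

Besides standard facts about flat and normal varieties, we use five known results.
\begin{itemize}
\item[(F1)] The units of the coordinate ring of an irreducible affine variety, modulo $\CC^*$, form a free abelian group of finite rank~\cite{Samuel}.
\item[(F2)] If an irreducible closed subvariety of a torus has dense intersection with a finitely generated subgroup, then it is a translate of a subtorus~\cite{Laurent}.
\item[(F3)] The set of zeros of a rational linear recurrence sequence is ultimately periodic (Skolem--Mahler--Lech; see~\cite{EPSW}).
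\item[(F4)] A finite cover of a torus by a normal irreducible variety that is unramified over every prime divisor is \'etale, by purity of the branch locus~\cite[Exp.~X]{SGA1}. It is then an isogeny of tori, so its function field is obtained by adjoining roots of terms.
\item[(F5)] A morphism to an irreducible variety is a locally trivial topological fibration, in the Euclidean topology, over some dense Zariski open set~\cite[Corollaire~5.1]{Verdier}.
\end{itemize}

Since $\dim Y\ge2$ and $f$ has a dense orbit, $f$ is dominant. It therefore lifts to the normalisation of $Y$, where it again has a dense orbit. So \emph{we assume that $Y$ is normal}.

By (F1), choose units $\chi_1,\dots,\chi_\ell$ on $Y$ that form a basis modulo constants. Put
\[
\alpha=(\chi_1,\dots,\chi_\ell)\colon Y\to T=(\CC^*)^\ell .
\]
Composition with $\alpha$ is a bijection from the terms on $T$ to the units on $Y$. In particular, we may regard $t$ and $s$ as terms on $T$, and their exponent vectors are linearly independent.

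Each $\chi_i\circ f$ is a unit. So there is a map $g\colon T\to T$, whose coordinates are terms, with
\[
\alpha\circ f=g\circ\alpha .
\]
As $f$ is dominant, no non-constant unit becomes constant after composition with $f$. Hence the exponent matrix of $g$ is non-singular, and $g$ is an isogeny followed by a translation. In particular, $g$ is a finite \'etale Galois cover, and it is surjective and open.

\begin{lemma}\label{lem:dominant}
The map $\alpha$ is dominant. No non-constant regular function on $T$ is invariant under a positive iterate of $g$.
\end{lemma}
\begin{proof}
The image under $\alpha$ of a dense $f$-orbit is a $g$-orbit that is dense in $\overline{\alpha(Y)}$. Its coordinates lie in the group generated by the coordinates of its first point and the coefficients of $g$. By (F2), $\overline{\alpha(Y)}$ is a translate of a subtorus. No non-constant term is constant on it, so it equals $T$.

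Thus $g$ has a dense orbit. This orbit is a union of $\nu$ orbits of $g^\nu$, and one of them is dense because $T$ is irreducible. A function invariant under $g^\nu$ is constant on that orbit, and hence on $T$.
\end{proof}

\begin{lemma}\label{lem:backward}
Let $B\subsetneq T$ be closed, with $g^{-1}(B)\subseteq B$. Then $g$ permutes the irreducible components of $B$, and each of them has codimension at least $2$.
\end{lemma}
\begin{proof}
The decreasing chain of closed sets $g^{-n}(B)$ stabilises. Since $g$ is surjective, this gives $g^{-1}(B)=B$ and $g(B)=B$. As $g$ is finite, it permutes the components of $B$ and preserves their dimensions.

Suppose that the union of the components of codimension $1$ is non-empty, and let $h$ be its squarefree equation. This union equals its preimage under $g$. Moreover, $h\circ g$ is squarefree because $g$ is \'etale. Hence $h\circ g=uh$ for some term $u$.

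Distinct monomials remain non-proportional after composition with $g$. So the map $\theta\mapsto(\theta\circ g)/u$ permutes the terms $\theta$ of $h$. Since $h$ is not a unit, it has two distinct terms. Their ratio is non-constant and invariant under an iterate of $g$, which contradicts Lemma~\ref{lem:dominant}.
\end{proof}

Write $s_n=s\circ g^n$ and $t_n=t\circ g^n$.

\begin{lemma}\label{lem:twovalues}
There is $c\in\{1,2\}$ such that, for every $p\in T$, the equality $s_n(p)=c$ holds for only finitely many $n$.
\end{lemma}
\begin{proof}
Suppose not. Then for $j=1,2$ there is a point $p_j$ with $s_n(p_j)=j$ for infinitely many $n$. Let $\Omega$ be the quotient of $\CC^*$ by the roots of unity. It is a vector space over $\QQ$.

Terms modulo constants have finite rank. So there is a non-zero polynomial $a(X)=\sum_i a_iX^i\in\ZZ[X]$ such that
\begin{equation}\label{eq:relation}
\prod_i s_i^{a_i}=\kappa\quad\text{is constant.}
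\end{equation}
Composing with $g^n$ shows that the images of $s_n(p_j)$ in $\Omega$ satisfy an affine recurrence with rational coefficients. They therefore lie in a finite-dimensional subspace, and their coordinates are linear recurrence sequences. By (F3), the equality $s_n(p_j)=j$ holds in $\Omega$ along an infinite arithmetic progression. Replace each $p_j$ by a later point of its orbit, and replace $g$ by an iterate. We may then assume that $s_n(p_j)=j$ in $\Omega$ for \emph{all} $n\ge0$.

For this new $g$, choose a relation~\eqref{eq:relation} with $a\neq0$ of least degree. Evaluation at $p_1$ shows that $\kappa$ is a root of unity. Evaluation at $p_2$ then shows that $2^{a(1)}$ is a root of unity, so $a(1)=0$.

Write $a=(X-1)\sum_i b_iX^i$, and put $\chi=\prod_i s_i^{b_i}$. By minimality, $\chi$ is non-constant. But $\chi\circ g=\kappa\chi$, so $\chi$ is invariant under an iterate of $g$. This contradicts Lemma~\ref{lem:dominant}.
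\end{proof}

\subsection{The Fibres over the Torus}

\begin{lemma}\label{lem:irreducible}
The general fibre of $\alpha$ is irreducible.
\end{lemma}
\begin{proof}
Let $K=\CC(T)$, and let $L$ be the algebraic closure of $K$ in $\CC(Y)$. This is a finite extension of $K$. In characteristic zero it suffices to prove that $L=K$.

First observe the following.
\begin{itemize}
\item[$(\dagger)$] If $K\subseteq K'\subseteq L$ and $K'$ is unramified over every prime divisor of $T$, then $K'=K$.
\end{itemize}
Indeed, by (F4) the field $K'$ is generated by roots of terms. Since $Y$ is normal, such a root is a unit on $Y$. It is therefore a term, and lies in $K$.

Let $\sigma$ be the embedding of $\CC(Y)$ into itself given by composition with $f$. Then $\sigma K\subseteq K$ and $\sigma L\subseteq L$. The extension $K/\sigma K$ corresponds to $g$, so it is Galois and unramified. Write $\sigma L\cap K=\sigma K'$, where $K\subseteq K'\subseteq L$. Then $K'/K$ is unramified, and $(\dagger)$ gives $\sigma L\cap K=\sigma K$.

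Hence $\sigma L$ and $K$ are linearly disjoint over $\sigma K$. Their compositum lies in $L$, and its degree over $K$ is $[\sigma L:\sigma K]=[L:K]$. Therefore $L=\sigma L\otimes_{\sigma K}K$.

Let $X\to T$ be the normalisation of $T$ in $L$. Since $g$ is \'etale, the last equality says that this cover is isomorphic to its pullback along $g$. So its branch locus $B$ satisfies $g^{-1}(B)=B$. By Lemma~\ref{lem:backward}, $B$ contains no divisor. Now $(\dagger)$ gives $L=K$.
\end{proof}

Let $Y^\flat\subseteq Y$ be the open set on which $\alpha$ is flat. Flat morphisms are open, so $E=T\setminus\alpha(Y^\flat)$ is closed.

\begin{lemma}\label{lem:flat}
Every component of $E$ has codimension at least $2$ in $T$.
\end{lemma}
\begin{proof}
Let $B$ be the closure of $T\setminus\alpha(Y)$. It is a proper subset of $T$, since $\alpha$ is dominant. We have $g(\alpha(Y))\subseteq\alpha(Y)$, and $g$ is open, so $g^{-1}(B)\subseteq B$. By Lemma~\ref{lem:backward}, $B$ contains no divisor.

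So the generic point of each prime divisor of $T$ has a preimage in the scheme $Y$. At that preimage $\alpha$ is flat, because a torsion-free module over a discrete valuation ring is flat. Hence $E$ contains no divisor.
\end{proof}

By Lemma~\ref{lem:irreducible}, generic flatness and (F5), we can fix a dense open set $T^\circ\subseteq T$ over which $\alpha$ is flat, is topologically locally trivial, and has non-empty irreducible fibres.

\subsection{A Hypersurface in General Position}\label{sec:slice}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
\emph{Step 1: choosing the hypersurface.}
Take $c\in\{1,2\}$ as in Lemma~\ref{lem:twovalues}. Apply that lemma to one point on each component of $E$. We obtain $n_0$ such that, for $n\ge n_0$, the set $\{s_n=c\}$ contains no component of $E$.

Put $C_n=\{t_n=1,\ s_n=c\}\subseteq T$. The terms $t_n$ and $s_n$ are algebraically independent, so $C_n$ is non-empty and has pure codimension $2$. Also $g^{-1}(C_n)=C_{n+1}$.

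We claim that $C_n$ meets $T^\circ$ for some $n\ge n_0$. If not, the closure $B$ of $\bigcup_{n\ge n_0}C_n$ is a proper subset of $T$, and $g^{-1}(B)\subseteq B$ because $g$ is open. By Lemma~\ref{lem:backward}, each component of $C_{n_0}$ is then a component of $B$, and some iterate $g^\nu$ maps it to itself. Any point $p$ of $C_{n_0}$ therefore has $s_{n_0+j\nu}(p)=c$ for all $j\ge0$. This contradicts the choice of $c$.

Fix $n\ge n_0$ and $p_0\in C_n\cap T^\circ$. Replace the functions $t,s,\bm y,z,w$ by their compositions with $f^n$. They still satisfy $P_U=0$, and now $t(p_0)=1$ and $s(p_0)=c$. Let $Z$ be the component of $\{s=c\}\subseteq T$ through $p_0$. It is a torus on which $t$ is non-constant. Since $Z$ contains no component of $E$, Lemma~\ref{lem:flat} gives
\begin{equation}\label{eq:codim}
\dim(Z\cap E)\le\dim Z-2,\quad\text{or}\quad Z\cap E=\emptyset .
\end{equation}

Put $Z^\circ=Z\cap T^\circ$ and $W=\alpha^{-1}(Z)\cap Y^\flat$. The map $W\to Z$ is open, with image $Z\setminus E$. So $\alpha^{-1}(Z^\circ)$ is dense in $W$. This subset maps openly onto the irreducible variety $Z^\circ$ with irreducible fibres, so it is irreducible. Hence $W$ is irreducible.

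By~\eqref{eq:special}, $R_U$ vanishes on $W$. Fix $i\le r$ and put $u=1+(t-1)y_i$. Then $u$ has no zero on $W$, and $u=1$ wherever $t=1$.

\smallskip\noindent\emph{Step 2: $u$ is constant on the fibres over $Z^\circ$.}
On the fibre over $p_0$ we have $u=1$. The variety $Z^\circ$ is connected in the Euclidean topology, and $\alpha$ is locally trivial over it. So the restriction of $u$ to every fibre over $Z^\circ$ is null-homotopic as a map to $\CC^*$.

A non-constant unit on an irreducible variety is never null-homotopic. To see this, choose an irreducible curve on which the unit is non-constant, and normalise the curve. The unit has a zero or a pole at some point at infinity, and it has non-zero winding number along a small circle around that point.

Thus $u$ is constant on each fibre over $Z^\circ$. Consequently the closure of the image of $(\alpha,u)\colon W\to Z\times\CC$ projects to $Z$ generically one-to-one, and hence birationally. So $u=\psi\circ\alpha$ for a rational function $\psi$ on $Z$.

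\smallskip\noindent\emph{Step 3: $\psi$ is a power of $t$.}
Write $\psi=a/b$, with $a$ and $b$ coprime Laurent polynomials on $Z$. The identity $(b\circ\alpha)\,u=a\circ\alpha$ holds on a dense subset of $W$, and hence on all of $W$. As $u$ has no zero on $W$, the polynomials $a$ and $b$ have the same zeros on $Z\setminus E$. By~\eqref{eq:codim} they have the same irreducible factors. Being coprime, both are units. So $\psi$ is a term, and $u=\psi\circ\alpha$ everywhere on $W$.

It follows that $\psi=1$ at each point of $Z\setminus E$ where $t=1$. By~\eqref{eq:codim}, these points are dense in the hypersurface $\{t=1\}$ of $Z$. Lemma~\ref{lem:terms} now gives $\psi=t^{k_i}$ for some $k_i\in\ZZ$.

\smallskip\noindent\emph{Step 4: evaluation.}
The function $t-1$ is not identically zero on the irreducible variety $W$, so we may cancel it. From $u=t^{k_i}$ we get $y_i=[k_i]_t$ on $W$. From~\eqref{eq:expand} we get $U(\bm y)+(t-1)S=0$ on $W$. At any point of $W$ above $p_0$, these equations give $U(\bm k)=0$.
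\end{proof}

\subsection{The Reduction: Undecidability of Strong Synthesis}

\begin{theorem}[Loops for $P_U$]\label{thm:main}
For $U\in\ZZ[y_1,\dots,y_r]$, the following are equivalent.
\begin{enumerate}
\item $U$ has a zero in $\ZZ^r$.
\item $P_U$ is the strongest invariant of a linear loop over $\QQ$, with auxiliary variables allowed.
\item $P_U$ is the strongest invariant of a polynomial loop over $\QQ$ without auxiliary variables.
\item $P_U$ is the strongest invariant of a polynomial loop over $\CC$, with auxiliary variables allowed.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:linear} and Proposition~\ref{prop:noaux}, (1) implies (2) and (3). Each of these implies (4).

Assume (4), and let $F$ be the update. The closures of the tails $\{\bm x(n):n\ge j\}\subseteq\CC^N$ form a decreasing chain, which stabilises at a closed set $X$. The image $F(X)$ is a dense subset of $X$. So $F$ permutes the components of $X$, and some iterate $f=F^\nu$ maps each component into itself.

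A late tail of the orbit is a union of $\nu$ orbits of $f$, each contained in a single component. So every component of $X$ is the closure of one of these orbits. Removing finitely many points from the visible orbit leaves it dense in $V(P_U)$. Hence some component $Y$ of $X$ dominates $V(P_U)$, and $t,s$ are algebraically independent on $Y$. Proposition~\ref{prop:key} gives (1).
\end{proof}

Together with Theorem~\ref{thm:h10}, this yields our undecidability results.

\begin{corollary}\label{cor:undec}
Consider any class of polynomial loops over $\CC$ that contains all linear loops over $\QQ$, or all polynomial loops over $\QQ$ without auxiliary variables. Strong synthesis for this class is undecidable, already for irreducible integer polynomials in $15$ variables. It is also undecidable for some fixed degree and some fixed number of variables.
\end{corollary}

\begin{corollary}\label{cor:geom}
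No algorithm decides, for an irreducible hypersurface $V\subseteq\CC^{15}$ defined over $\QQ$,
\begin{enumerate}
\item whether there is a dominant morphism from a torus to $V$;
\item whether $V$ has an endomorphism with a Zariski dense orbit.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $V=V(P_U)$ with $r=11$. If $U$ has an integer zero, both properties hold, by Lemma~\ref{lem:param} and Proposition~\ref{prop:noaux}. Conversely, a torus has a translation with a dense orbit. So either property gives an integer zero of $U$ by Proposition~\ref{prop:key}.
\end{proof}

\section{Linear Loops: The Number of Variables}\label{sec:bound}

\begin{theorem}[No Computable Bound]\label{thm:bound}
Let $\KK$ be a field with $\QQ\subseteq\KK\subseteq\CC$. Consider the following tasks for a polynomial $P$.
\begin{enumerate}
\item[(a)] Find a linear loop over $\KK$ whose strongest invariant is $P$.
\item[(b)] Find a linear loop over $\KK$ that satisfies $P$ and in which every visible variable takes infinitely many values.
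\item[(c)] Find a non-trivial linear loop over $\ZZ$ that satisfies $P$.
\end{enumerate}
For each task there is an integer polynomial $P(m,x_1,\dots,x_d)$ with the following property. For every computable $\beta\colon\NN\to\NN$ there is an $m$ such that the task has a solution for $P(m,\cdot)$, but every solution has more than $\beta(m)$ variables. In (c), the polynomial can be taken of degree $4$ in $x_1,\dots,x_d$.
\end{theorem}

Taking $\beta$ constant shows that there is no bound at all in terms of $d$ and the degree. Theorem~\ref{thm:linear} provides what is needed for (a). We prove its analogues for (b) and (c), and then deduce the theorem.

\subsection{Loops over Fields}

\begin{proposition}\label{prop:weak}\leavevmode
\begin{enumerate}
\item If $U$ has an integer zero with all $k_i\ge2$, then $R_U$ is satisfied by a linear loop over $\QQ$ in which every visible variable takes infinitely many values.
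\item If a linear loop over $\CC$ with $N$ variables satisfies $R_U$, and $t$ takes infinitely many values, then $U$ has an integer zero with $\max_i|k_i|\le N$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Put $t=2^n$ in Lemma~\ref{lem:curves}(1), and use auxiliary variables for the powers of $t$ that occur. The polynomials $[k_i]_t$ are non-constant. So is $\zeta$, since by~\eqref{eq:zeta} it has a pole at $0$. Each therefore takes infinitely many values.

(2) On some strand, $t$ is a non-constant unit of $\EE$. Apply the homomorphism $\EE\to\CC[\Gamma]$ from the proof of Theorem~\ref{thm:linear}, and then Lemma~\ref{lem:curves}(2).
\end{proof}

\begin{example}
Unboundedness already occurs for quintics in three variables. For $k\ge1$ consider
\[
t\,u\,\bigl((t-1)^2z+1-(k+1)(t-1)\bigr)=1 .
\]
In a solution by Laurent polynomials with $t$ non-constant, Lemma~\ref{lem:terms} gives $u=t^j$. Comparing first-order terms in $t-1$ gives $j=k$. Then
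\[
z=(k+1)t^{-1}+k\,t^{-2}+\dots+t^{-k-1}.
\]
So a linear loop in which $t$ takes infinitely many values exists, and any such loop has at least $k+1$ variables.
\end{example}

\subsection{Loops over the Integers}

In task (c) we cannot prescribe which variable moves. So all loops in which the parameter $t$ stands still have to be excluded by the invariant itself, and we use a different construction. An elliptic curve forces some variables to be constant, as in~\cite{Denef}. Inequalities then force another variable to be very small on an interval and large at a nearby point. A short exponential sum cannot behave in this way, by an elementary estimate of the kind studied by Tur\'an~\cite{Turan}.

Consider the following conditions, where $|\bm k|^2=\sum_ik_i^2$:
\begin{gather}
b^2=a^3-2e^6,\qquad aa'+ee'=1,\label{eq:i1}\\
a'^2+e'^2+A^2+C^2+L^2+D^2+|\bm k|^2\le2(a^2+e^2),\label{eq:i2}\\
U(\bm k)=0,\qquad A\ge1+|\bm k|^2,\qquad C\ge1,\qquad D\ge1,\label{eq:i3}\\
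p^2-2q^2=1,\qquad p\ge1,\label{eq:i4}\\
Ah^2(2-p)\le C,\qquad h^2+L(p-3)^2\ge C,\qquad h^2\le Lp^2.\label{eq:i5}
\end{gather}
Replace $D\ge1$ by an equation stating that $D-1$ is a sum of four squares. Replace every other inequality $\Theta\ge0$ by an equation $D\,\Theta=w_1^2+\dots+w_5^2$. Use fresh variables each time. Call the resulting system of equations $\Sigma_U$. All of its variables are visible. Every real solution of $\Sigma_U$ satisfies \eqref{eq:i1}--\eqref{eq:i5}.

\begin{lemma}\label{lem:intyes}
If $U$ has an integer zero, then a non-trivial linear loop over $\ZZ$ satisfies $\Sigma_U$. In this loop, every variable is an integer polynomial in two sequences $\xi,v$ with update $(\xi,v)\leftarrow(3\xi+4v,\,2\xi+3v)$.
\end{lemma}
\begin{proof}
Fix a zero $\bm k$ and put $A=1+|\bm k|^2$. Start with $(\xi,v)=(1,0)$, so that $\xi^2-2v^2=1$ throughout. For an even integer $\mu\ge2$, define $p,q\in\ZZ[\xi,v]$ by
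\[
p+q\sqrt2=(\xi+v\sqrt2)^\mu .
\]
Substituting $\xi^2=1+2v^2$ turns $p$ into an even polynomial $p(v)$ of degree $\mu$. For real $v$ with $v\sqrt2=\sinh\theta$, we have $p(v)=\cosh\mu\theta\ge1$.

Let $v_2,v_3>0$ be defined by $p(v_j)=j$. Since $\sinh\theta/\theta$ increases for $\theta>0$,
\[
v_3/v_2\ge\arcosh3/\arcosh2>1 .
\]
So we can fix $\mu$ with $(v_3/v_2)^{2\mu}>A$. Then choose positive integers $\lambda$ and $C$ with
\[
A\lambda^2v_2^{2\mu}\le C<\lambda^2v_3^{2\mu},
\]
and put $h=\lambda v^\mu$.

We check~\eqref{eq:i5} for all real $v$. The first inequality holds for $|v|\ge v_2$ because $p\ge2$ there. It holds for $|v|\le v_2$ by the choice of $C$. Next, there is $\varepsilon>0$ such that $h^2>C$ for $|v|\ge v_3-\varepsilon$, while $(p-3)^2$ has a positive lower bound for the other $v$. Also, $h^2/p^2$ is bounded. So the other two inequalities hold for a large integer $L$.

Pourchet's theorem states that every polynomial in $\QQ[v]$ that is non-negative on $\RR$ is a sum of five squares in $\QQ[v]$~\cite{Pourchet}. Apply it to $p\ge1$ and to the three inequalities~\eqref{eq:i5}. Let $D$ be a positive perfect square that clears all denominators. This gives witnesses $w_j\in\ZZ[v]$.

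The curve $Y^2=X^3-2$ has infinitely many rational points, since $(3,5)$ has infinite order. Each affine one has the form $(a/e^2,b/e^3)$ with $a$ and $e$ coprime. Choose one with $a^2+e^2\ge A^2+C^2+L^2+D^2+|\bm k|^2$. Choose B\'ezout coefficients with $|a'|\le|e|$ and $|e'|\le|a|$. Then \eqref{eq:i1} and \eqref{eq:i2} hold. The remaining inequalities involve only constants, and Lagrange's four-square theorem provides their witnesses.

Every variable is now an integer polynomial in $\xi$ and $v$. Taking the monomials in $\xi,v$ of bounded degree as auxiliary variables gives a linear loop over $\ZZ$. It is non-trivial because $p$ is unbounded.
\end{proof}

\begin{lemma}\label{lem:intno}
If a non-trivial linear loop over $\ZZ$ with $N$ variables satisfies $\Sigma_U$, then $U$ has an integer zero with $|\bm k|^2<2\cdot16^{N(N+1)}$.
\end{lemma}
\begin{proof}
Choose a strand whose visible orbit is infinite, and regard the variables as elements of $\EE$. A bounded integer sequence in $\EE$ takes finitely many values. It is therefore constant, because $\EE$ is a domain.

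\emph{The constants.} We claim that $a$ and $e$ are bounded. If $e=0$, then $aa'=1$ and the claim is clear. Otherwise, $(a/e^2,b/e^3)$ is a point of an elliptic curve over the fraction field of $\EE$. That field is purely transcendental over $\CC$, so the point is constant. Thus $a=x_0e^2$ for a fixed rational number $x_0$. Since $a(n)$ and $e(n)$ are coprime, $e(n)^2$ divides the denominator of $x_0$, and the claim follows.

By~\eqref{eq:i1} and~\eqref{eq:i2}, all variables occurring in these two lines are bounded, and hence constant. In particular, $\bm k$ is an integer zero of $U$ with $|\bm k|^2<A$. It remains to bound $A$.

\emph{Passing to a real parameter.} If $p$ were constant, then $q$, $h$ and all the witnesses would be bounded, and the strand would have a finite visible orbit. So by~\eqref{eq:i4}, $p+q\sqrt2$ is a non-constant unit of $\EE$ with positive values. It equals $\kappa\gamma^n$ with $\kappa,\gamma>0$ and $\gamma\ne1$.

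For $\tau\in\RR$, define a ring homomorphism $\EE\to\CC$ by
\[
\sum_\delta c_\delta(n)\,\delta^n\ \longmapsto\ \sum_\delta c_\delta(0)\,|\delta|^{(\tau-\log\kappa)/\log\gamma}.
\]
The closed form of a real sequence satisfies $c_{\bar\delta}=\overline{c_\delta}$, so real sequences are sent to real numbers. We obtain a real solution of $\Sigma_U$ for every $\tau$. The constants are unchanged, $p=\cosh\tau$, and $h(\tau)$ is a linear combination of at most $N$ functions $\exp(\lambda_j\tau)$, with distinct real $\lambda_j$ and non-zero coefficients. The last inequality in~\eqref{eq:i5}, as $\tau\to\pm\infty$, forces $|\lambda_j|\le1$.

\emph{The estimate.} Let $\tau_*=2\log(1+\sqrt2)$. Then $\cosh\tau_*=3$ and $\cosh(\tau_*/2)=\sqrt2$. Put $h_j=h(j\tau_*/2N)$. The first two inequalities in~\eqref{eq:i5} give
\[
h_j^2\le2C/A\quad(0\le j<N),\qquad h_{2N}^2\ge C .
\]
The sequence $(h_j)$ satisfies a monic linear recurrence of order at most $N$ whose characteristic roots lie in $(0,3)$. The absolute values of its coefficients sum to at most $4^N$. So $|h_j|\le4^N\max_{i<j}|h_i|$ for $j\ge N$. Applying this $N+1$ times yields
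\[
C\le h_{2N}^2\le16^{N(N+1)}\cdot2C/A .
\]
Since $C\ge1$, we conclude that $A\le2\cdot16^{N(N+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $U_m=U(m,\cdot)$ be as in Theorem~\ref{thm:h10}. After replacing each unknown by a difference of two unknowns, we may assume that if $U_m$ has an integer zero, then it has one with all entries at least $2$.

For (a) take $P_{U_m}$, and for (b) take $R_{U_m}$. For (c), add to $\Sigma_{U_m}$ new variables that name the monomials occurring in it and their divisors, so that all equations have degree at most $2$. Then take the sum of the squares of the equations. The new variables are polynomials in the old ones. So Lemmas~\ref{lem:intyes} and~\ref{lem:intno} apply to this quartic as well.

In each case, the task has a solution whenever $U_m$ has an integer zero. Moreover, a solution with $N$ variables yields a zero of $U_m$ whose size is bounded by a computable increasing function of $N$. This is Theorem~\ref{thm:linear} for (a), Proposition~\ref{prop:weak} for (b), and the two lemmas for (c).

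Suppose that $\beta$ is computable and that every solvable instance has a solution with at most $\beta(m)$ variables. Then a finite search decides whether $U_m$ has an integer zero, contrary to Theorem~\ref{thm:h10}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Related Work}

\paragraph{Loop Synthesis.}
Complete synthesis procedures are known for pure difference binomials~\cite{KKV} and for one quadratic equation~\cite{HKKV}. Ait El Manssour et al.\ show that weak synthesis over $\ZZ$ or $\QQ$ is as hard as Hilbert's tenth problem over the same ring, and they decide bit-bounded versions of weak and strong synthesis~\cite{AKSV}. A recent preprint proves Hilbert's tenth problem over $\QQ$ undecidable~\cite{OAI}, which makes weak synthesis over $\QQ$ undecidable too. That argument locates the difficulty in the initial state. It gives no lower bound on the number of variables, and it does not apply over algebraically closed fields. We do not use it.

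The closest positive result is the polynomial-space procedure of~\cite{AKSVW}. Over $\overline{\QQ}$, it decides whether a variety is the orbit closure of a point under a commutative matrix group with a given number of generators. Corollary~\ref{cor:undec} shows that, for one generator, decidability is lost if we allow either hidden coordinates or non-linear updates. Linear loops without auxiliary variables are outside the scope of our results.

\paragraph{Equations over Rings of Functions.}
Hilbert's tenth problem is undecidable over polynomial rings~\cite{Denef}, Laurent polynomial rings~\cite{Pappas}, and rings of exponential polynomials~\cite{CGPPV}. For polynomial rings it remains so when the indeterminate is replaced by a predicate for being non-constant~\cite{PZ}. Lemma~\ref{lem:curves} and Proposition~\ref{prop:weak} adapt the technique of these works. Kanel-Belov and Chilikov use the same circle of ideas to show that embeddability of varieties is undecidable~\cite{KBC}.

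Those results concern maps \emph{into} a variety, whose image may be very small. Strong synthesis requires a dense image. We bridge this gap with~\eqref{eq:P}, which is an affine modification in the sense of Kaliman and Zaidenberg~\cite{KZ}.

\paragraph{Algebraic Dynamics.}
Studying an endomorphism through the induced map on a torus or a semiabelian variety is an established method, as is the use of (F2) in Lemma~\ref{lem:dominant}; see~\cite{GS,LPRT}. Poonen proves that it is undecidable whether some automorphism moves a given point into a given subvariety~\cite{Poonen}. Bell proves that it is undecidable whether the iterates of one subvariety under a fixed map ever meet another~\cite{Bell}. In Corollary~\ref{cor:geom} the input is the variety alone.

\subsection{Discussion}\label{sec:discussion}

\paragraph{Several quadratic equations.}
Adding visible variables for monomials turns $V(P_U)$ into an isomorphic variety defined by quadratic equations. The conditions in Theorem~\ref{thm:main} are preserved by this change. So strong synthesis is undecidable for systems of quadratic invariants, for the same classes of loops.

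\paragraph{Updates with division.}
The variety $V(P_U)$ is rational for every $U$. A loop that may divide can multiply $t,s,\bm y,z$ by distinct primes and then solve for $w$. It attains $P_U$ whether or not $U$ has a zero. So condition (4) of Theorem~\ref{thm:main} cannot be widened to rational-function updates.

\paragraph{Non-trivial loops over a field.}
The equation $R_U=0$ always has loops in which $t$ is constant and other variables move. Over $\ZZ$ we excluded such loops with sums of squares. This fails over $\QQ$, where a sphere can carry a rational rotation of infinite order. The following case of the question in~\cite{HKKV} therefore remains open.

\begin{que}
Is there a computable function $\beta$ such that every polynomial $P$ satisfied by a non-trivial linear loop over $\QQ$ is satisfied by one with at most $\beta(P)$ variables?
\end{que}

By Theorem~\ref{thm:bound} and Proposition~\ref{prop:weak}, the answer becomes negative as soon as the loop has to be integral, or one designated variable has to take infinitely many values.

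\end{document}
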